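\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{model}{Model}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Always Valid $p$-Values Need No Multiple Testing Correction for Positive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An always valid $p$-value is the reciprocal of the running maximum of an e-process. When several tests share data, these $p$-values need not satisfy the regression dependence condition behind the Benjamini--Hochberg (BH) procedure, and the standard remedies are to lower the level by a factor of about $\log M$, for $M$ tests, or to discard or shrink the running maxima. This paper shows that no remedy is needed when the e-processes are increasing functions of data that arrive in independent, positively associated batches. The result covers one-sided mixture tests for normal data with unknown nonnegative correlations, and distribution-free tests for bounded outcomes with any pattern of shared controls or overlapping subgroups. The main tool is a version of Ville's inequality in which the level is an increasing function of all the data. It implies that the unmodified BH procedure controls the false discovery rate at any prespecified horizon, finite or infinite, with early stopping for success or futility. It also implies that the Simes inequality holds simultaneously over all sample sizes. Under unrestricted stopping, the worst false discovery rate is shown to be exactly $\alpha\{1+\log(1/\alpha)\}$. For ordinary $p$-values with the same dependence, it can approach one.
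\end{abstract}

\section{Introduction}

Online experiments and multi-arm trials monitor many comparisons while the data accumulate. For a single comparison, the analyst can track an e-process, such as a mixture of likelihood ratios, and report the reciprocal of the largest value seen so far. By the inequality of \citet{Vil39}, this is a valid $p$-value no matter when it is read. See \citet{Rob70}, \citet{Joh22} and \citet{Ram23}. With $M>1$ comparisons the $p$-values are usually dependent, because arms share a control group, subgroups overlap, or several outcomes are measured on each unit.

Dependence matters for the control of global error rates. The procedure of \citet{BenHoc95}, called BH below, controls the False Discovery Rate (FDR), which is the expected fraction of rejections that are erroneous. The procedures of \citet{Hoc88} and \citet{Hom88} control the Family Wise Error Rate (FWER) through the inequality of \citet{Sim86}. All three are valid for independent $p$-values, and under the positive regression dependence condition known as PRDS \citep{Sar98,BenYek01}. For arbitrarily dependent $p$-values, the level is divided by $H_M=\sum_{k=1}^M 1/k$, which is about $7.5$ for $M=1000$. PRDS is a condition on the $p$-values, and positive dependence of the observations does not imply it. Conditioning on the value of a running maximum conditions on one success and on a run of failures to exceed it.

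Work on sequential multiple testing has taken two main routes around this difficulty. \citet{Joh22} obtain FDR control for BH with independent data streams and a restricted class of stopping times, and use the factor $H_M$ otherwise. \citet{JamJai18} also treat independent streams, and \citet{Fis24} treat sequential Monte Carlo tests whose limiting $p$-values are assumed to be PRDS. The second route applies the e-BH procedure of \citet{WanRam22} to the stopped values of the e-processes \citep{Xu21,Wan25}. It allows general dependence but gives up the running maxima. \citet{Tav25} show that using the running maxima can violate FDR control under arbitrary dependence, and restore control by shrinking them. This leaves a basic question: if the observations are positively dependent, can always valid $p$-values be used in the classical procedures without any adjustment?

We show that they can, provided that the e-processes increase with the observations. No parametric model is assumed, the dependence need not be known, and different tests may read the same observations in different orders. The proof does not go through PRDS, which can be false in this setting. It uses the martingale structure of a single test to handle a level that depends on all of the data.

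Section 2 gives the framework and the inequality for data dependent levels. Section 3 derives the error rate guarantees, and Section 4 applies them to two models. Section 5 shows that the constants are sharp, examines the assumptions, and compares the results with other methods. Section 6 contains concluding remarks. Proofs are deferred to the Appendix.

\section{Framework and Results}\label{sec2}

Let $X=(X_a,\,a\in\mathcal{A})$ be a countable family of real random variables. It consists of all observations that would be collected if the study never stopped. We write $X[B]=(X_a,\,a\in B)$. A function of $X$ is called \textbf{increasing} if it is measurable and nondecreasing in each coordinate, on the product of the ranges of the coordinates. Decreasing functions are defined in the same way.

A finite random vector $Y$ is \textbf{associated} if $\mathrm{Cov}\{f(Y),g(Y)\}\geq0$ for all bounded increasing $f$ and $g$ \citep{Esa67}. We will use two known facts. A vector with independent coordinates is associated \citep{Har60,Esa67}. A normal vector with nonnegative covariances is associated \citep{Pit82}.

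The null hypotheses are $H_{m0}$ for $m\in\cM=\{1,\ldots,M\}$. The true ones are indexed by $\cM_0$, and $M_0=|\cM_0|$. Evidence against $H_{m0}$ is measured by finite nonnegative functions of $X$, denoted by $E_m(0)=1,E_m(1),E_m(2),\ldots$.

\begin{definition}
The always valid $p$-value for $H_{m0}$ after $n$ steps is
\[
P_m(n)=1\Big/\max_{0\leq k\leq n}E_m(k).
\]
Its limit as $n\to\infty$ is denoted by $P_m(\infty)$.
\end{definition}

Two conditions are imposed. The first says that larger observations never count as weaker evidence.

\begin{condition}\label{c1}
For every $m\in\cM$ and every $n$, $E_m(n)$ is an increasing function of $X$.
\end{condition}

The second says that each true null hypothesis is tested by an e-process that reads independent, associated batches of data.

\begin{condition}\label{c2}
For every $m\in\cM_0$ there is a partition of $\mathcal{A}$ into sets $B_{m0},B_{m1},B_{m2},\ldots$, with $B_{mn}$ finite and possibly empty for $n\geq1$, such that:
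\begin{itemize}
\item[(a)] $X[B_{m0}],X[B_{m1}],\ldots$ are mutually independent, and $X[B_{mn}]$ is associated for each $n\geq1$;
\item[(b)] $E_m(n)$ is a function of $X[B_{m1}],\ldots,X[B_{mn}]$, and $\Ex E_m(\tau)\leq1$ for every bounded stopping time $\tau$ of the filtration generated by $X[B_{m1}],X[B_{m2}],\ldots$.
\end{itemize}
\end{condition}

The set $B_{m0}$ indexes the data that test $m$ never reads. Part (b) is the definition of an e-process, and it holds for every nonnegative supermartingale that starts at one. The partition may depend on $m$, so the tests need not be e-processes in a common filtration.

Ville's inequality states that $\Pr\{P_m(\infty)\leq a\}\leq a$ for $m\in\cM_0$ and each constant $a>0$. Theorem \ref{main} replaces the constant by a random level. In it and below, $I(\cdot)$ denotes an indicator, and $0/0=0$.

\begin{theorem}\label{main}
Suppose that Conditions \ref{c1} and \ref{c2} hold. If $m\in\cM_0$ and $A$ is a finite, nonnegative, increasing function of $X$, then
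\begin{equation}\label{ville}
\Ex\left[\frac{I\{P_m(\infty)\leq A,\ A>0\}}{A}\right]\leq1 .
\end{equation}
\end{theorem}

The level $A$ may depend on the data of every test, including the future data of test $m$. The first time at which $E_m$ reaches $1/A$ is therefore not a stopping time. However, the decision to continue to step $n$ is decreasing in the $n$th batch, while the gain at that step is increasing in it. Association shows that this kind of anticipation cannot increase the expected gain.

Summation by parts against monotone indicators goes back to the maximal inequalities of \citet{NewWri82} for associated sums. \citet{Wei26} uses a related device, with convex sets, for two-sided normal tests of fixed sample size. The reduction from an e-process to a supermartingale uses the Snell envelope, as in \citet{Ram20}. An inequality of the form (\ref{ville}) is what \citet{BlaRoq08} call dependency control. They derive it from independence or from regression dependence of the $p$-values, neither of which is assumed here.

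\section{Error Rate Control}\label{sec3}

Conditions \ref{c1} and \ref{c2} are assumed throughout this section, and $\alpha\in(0,1)$. For a random set $\cR\subseteq\cM$ of rejections, the false discovery proportion is $FDP=|\cR\cap\cM_0|/|\cR|$, and $FDR=\Ex[FDP]$.

\begin{theorem}\label{fdr}
Let $r$ be an increasing function of $X$ with values in $\{0,\ldots,M\}$. Let $\cR$ be any random set such that $|\cR|\geq r$ and $P_m(\infty)\leq\alpha r/M$ for all $m\in\cR$. Then $FDR\leq\alpha M_0/M$.
\end{theorem}

For $p=(p_1,\ldots,p_M)$ and $K\in\cM$, define
\begin{equation}\label{count}
J_K(p)=\max\big\{k\in\{0,\ldots,K\}:\ |\{m:p_m\leq\alpha k/M\}|\geq k\big\}.
\end{equation}
The BH procedure rejects $H_{m0}$ when $p_m\leq\alpha J_M(p)/M$. Since $J_K$ is decreasing in $p$, it becomes an increasing function of $X$ when it is evaluated at always valid $p$-values with fixed sample sizes.

The same reasoning covers the usual forms of early stopping. Fix a horizon $T\leq\infty$, nondecreasing sampling schedules $n_m(t)$, futility boundaries $b_{mn}\geq0$ for $n\geq1$, and a target number of discoveries $K$. The \textbf{monitored BH procedure} does the following at rounds $t=1,2,\ldots$.
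\begin{enumerate}
\item Each active test is advanced to step $n_m(t)$. It becomes inactive at the first $n$ with $E_m(n)<b_{mn}$. An inactive test keeps its last $p$-value.
\item With $p(t)$ the current vector of $p$-values, every hypothesis with $p_m(t)\leq\alpha J_K(p(t))/M$ is rejected and its test becomes inactive.
\item The study ends if $J_K(p(t))=K$ or $t=T$.
\end{enumerate}
The rejection set consists of all hypotheses that are ever rejected.

\begin{corollary}\label{bh}
For any fixed $N_1,\ldots,N_M\in\{1,2,\ldots,\infty\}$, the BH procedure applied to $(P_m(N_m),\,m\in\cM)$ has $FDR\leq\alpha M_0/M$. So does the monitored BH procedure.
\end{corollary}

For the FWER, no restriction on stopping is needed.

\begin{corollary}\label{simes}
If $M_0\geq1$, then
\begin{equation}\label{simeseq}
\Pr\Big(\big|\{m\in\cM_0:P_m(\infty)\leq\alpha k/M_0\}\big|\geq k\ \mbox{ for some } k\geq1\Big)\leq\alpha .
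\end{equation}
Hence, with probability at least $1-\alpha$, there is no vector $(n_1,\ldots,n_M)$ for which the Hochberg or Hommel procedure, applied to $(P_m(n_m),\,m\in\cM)$, rejects a true null hypothesis. On the same event, the Simes-based bounds of \citet{GoeSol11} on the number of true null hypotheses hold for all subsets of $\cM$ and all sample sizes.
\end{corollary}

If the sample sizes are chosen arbitrarily, the final rejection count need not be increasing in $X$. Combining (\ref{simeseq}) with the linking argument of \citet{Su18} still gives an FDR bound that is free of $M$. Write $FDP(n_1,\ldots,n_M)$ for the false discovery proportion of BH applied to $(P_m(n_m),\,m\in\cM)$.

\begin{theorem}\label{sup}
If $q=\alpha M_0/M>0$, then
\[
\Ex\Big[\sup_{n_1,\ldots,n_M}FDP(n_1,\ldots,n_M)\Big]\leq q\{1+\log(1/q)\}\leq\alpha\{1+\log(1/\alpha)\}.
\]
\end{theorem}

For example, BH at level $0.0087$ has FDR below $0.05$ for every $M$ and every rule for deciding how far to run each test.

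\section{Correlated Outcomes and Shared Controls}\label{sec4}

We now verify the conditions in two settings. In the first, several outcomes are measured on each unit.

\begin{model}\label{normal}
The vectors $(X_{1n},\ldots,X_{Mn})$, $n\geq1$, are independent and normal with mean $(\mu_1,\ldots,\mu_M)$. Their covariance matrices are unknown and may change with $n$, but have nonnegative entries and diagonal entries at most one. The hypotheses are $H_{m0}:\mu_m\leq0$.
\end{model}

For probability measures $G_m$ on $[0,\infty)$, take the mixture statistics of \citet{Rob70},
\begin{equation}\label{mix1}
E_m(n)=\int\exp\Big(\lambda\sum_{k=1}^nX_{mk}-n\lambda^2/2\Big)\,dG_m(\lambda).
\end{equation}
A point mass gives the one-sided sequential probability ratio test.

The second setting makes no assumption on the shapes of the distributions.

\begin{model}\label{bounded}
Treated units have outcomes $W_a$ and control units have outcomes $C_b$. All outcomes are independent and lie in $[0,1]$. Test $m$ reads a fixed sequence of pairs $(W_{a(m,n)},C_{b(m,n)})$, $n\geq1$, in which no unit appears twice. The hypothesis $H_{m0}$ is that $\Ex W_{a(m,n)}\leq\Ex C_{b(m,n)}$ for all $n$.
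\end{model}

Different tests may use the same units, in any order. The model therefore includes many arms with one control group, arms that enter at different prespecified times and reuse earlier controls, and overlapping subgroups. For probability measures $G_m$ on $[0,1]$, take the mixture of constant bets
\begin{equation}\label{mix2}
E_m(n)=\int\prod_{k=1}^n\big\{1+\lambda(W_{a(m,k)}-C_{b(m,k)})\big\}\,dG_m(\lambda).
\end{equation}
See \citet{WauRam24} for tests of this type.

\begin{corollary}\label{models}
Conditions \ref{c1} and \ref{c2} hold for (\ref{mix1}) in Model \ref{normal} and for (\ref{mix2}) in Model \ref{bounded}. All results of Section \ref{sec3} therefore apply to both.
\end{corollary}

Both models are unchanged when the direction of every test is reversed. To make claims in both directions, one can run BH at level $\alpha/2$ in each direction. The proportion of false claims is at most the sum of the two false discovery proportions, so its mean is at most $\alpha$.

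\section{Assessment}\label{sec5}

\subsection{Analytical Assessment}

We first ask whether the bounds of Section \ref{sec3} can be improved.

\begin{theorem}\label{sharp}
Fix $\alpha\in(0,1)$, and consider all testing problems that satisfy Conditions \ref{c1} and \ref{c2}.
\begin{itemize}
\item[(a)] For every $M_0\leq M$, the bound $\alpha M_0/M$ in Corollary \ref{bh} is attained.
\item[(b)] The supremum of the FDR of BH applied to $(P_m(\tau),\,m\in\cM)$, over all such problems and all stopping times $\tau$, equals $\alpha\{1+\log(1/\alpha)\}$.
\end{itemize}
\end{theorem}

Thus some restriction on stopping is necessary in Corollary \ref{bh}. Part (b) is a sequential version of the extremal construction of \citet{Su18}. The stopping time selects the number of true discoveries that makes the FDP largest.

The next result shows that Corollary \ref{bh} is not a consequence of PRDS, that association alone does not suffice, and that Condition \ref{c1} cannot be dropped.

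\begin{theorem}\label{needed}
\begin{itemize}
\item[(a)] In Model \ref{bounded}, the $p$-values based on (\ref{mix2}) need not be PRDS. They can also violate the weaker requirement that, for $m\in\cM_0$, the probability of an increasing event in the $p$-values given $P_m\leq u$ be nondecreasing in $u$.
\item[(b)] For every $M$ and $\alpha$, there are valid $p$-values for $M$ true null hypotheses that are decreasing functions of independent observations, and for which BH has $FDR\geq1-\exp(-\alpha H_M)$.
\item[(c)] For every $\alpha$, there are three true null hypotheses, tested by martingales that satisfy Condition \ref{c2} and are increasing in the newest batch, for which BH at a fixed horizon has $FDR=\alpha+\alpha^2(1-\alpha)/9$.
\end{itemize}
\end{theorem}

The $p$-values in part (b) have the same kind of dependence as those in Model \ref{bounded}, yet their FDR tends to one as $M$ grows. The protection in Corollary \ref{bh} comes from the e-process structure.

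\subsection{Comparison to Other Sequential Methods}

At given sample sizes, e-BH is the BH procedure applied to the values $1/E_m(n_m)$. Since $P_m(n_m)\leq1/E_m(n_m)$, every rejection by e-BH is also made by BH with always valid $p$-values. The same is true of the rejections made at level $\alpha/H_M$, and of those made after the running maxima have been shrunk. The difference can be large. Suppose that $M\geq2$ and that the processes reach a maximum of $1/\alpha$ one after another, each falling to zero before the next rises above one. Then BH with always valid $p$-values eventually rejects all $M$ hypotheses. BH at level $\alpha/H_M$ rejects none, and neither does e-BH applied to the values at any common time.

Those methods have advantages of their own, since they allow negative dependence and e-processes that are not increasing. In addition, e-BH keeps the level $\alpha$ at any stopping time of a filtration in which all the null processes are e-processes \citep{Wan25}. When the horizon or the target number of discoveries can be fixed in advance, and Conditions \ref{c1} and \ref{c2} hold, Corollary \ref{bh} allows the running maxima to be used at no cost. For FWER control, Corollary \ref{simes} allows them to be used under every stopping rule.

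\section{Concluding Remarks}

For increasing e-processes, positive dependence of the observations is enough to justify the unadjusted BH, Hochberg and Hommel procedures. The conditions concern the data and the form of the tests, so they can often be checked from the design. In Model \ref{bounded}, nothing about the distributions is needed beyond independence of the units and bounded outcomes.

The results are for one-sided tests. We have not shown that the two directions can be pooled in a single BH procedure, and \citet{Dob26} shows that BH can fail for correlated two-sided normal tests of fixed sample size. Condition \ref{c1} also excludes most e-processes whose bets are estimated from past data, as well as studentized statistics. By Theorem \ref{needed}(c), an extension to general adaptive bets would need further assumptions or a larger constant.

\section{Appendix: Proofs}

\textbf{Proof of Theorem \ref{main}:}
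Fix $m\in\cM_0$, an integer $N\geq1$ and a constant $c\geq1$. Write $Y_n=X[B_{mn}]$ and $e_n=\min\{E_m(n),c\}$, so that $e_n$ is an increasing function of $(Y_1,\ldots,Y_n)$. Set $L_N=e_N$. For $n=N,\ldots,1$, define
\[
\bar L_{n-1}(y_1,\ldots,y_{n-1})=\Ex L_n(y_1,\ldots,y_{n-1},Y_n),\qquad
L_{n-1}=\max\{e_{n-1},\bar L_{n-1}\}.
\]
By backward induction, each $L_n$ is increasing and $0\leq e_n\leq L_n\leq c$. By independence, $\bar L_{n-1}=\Ex[L_n\mid Y_1,\ldots,Y_{n-1}]$.

Let $\sigma=\min\{n:L_n=e_n\}$, which is a stopping time bounded by $N$. On $\{\sigma\geq n\}$ we have $L_{n-1}=\bar L_{n-1}$. Hence $L_{\min(n,\sigma)}$ is a martingale, and Condition \ref{c2}(b) gives
\[
L_0=\Ex L_\sigma=\Ex e_\sigma\leq1 .
\]

For $n=1,\ldots,N$, let
\[
D_n=I\{Ae_k<1\ \mbox{ for } k=0,\ldots,n-1\},
\]
and let $\nu=D_1+\cdots+D_N$. Let $G_{N,c}$ be the event that $Ae_n\geq1$ for some $n\leq N$. On this event $\nu$ is the first such $n$, so $1/A\leq e_\nu\leq L_\nu$. Since $L_\nu\geq0$ always, and $L_{n-1}\geq\bar L_{n-1}$,
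\begin{equation}\label{parts}
\frac{I(G_{N,c})}{A}\leq L_\nu=L_0+\sum_{n=1}^ND_n(L_n-L_{n-1})\leq1+\sum_{n=1}^ND_n(L_n-\bar L_{n-1}).
\end{equation}

Fix $n$, and condition on all coordinates of $X$ outside $B_{mn}$. By Condition \ref{c2}(a), $Y_n$ keeps its distribution and is associated. The values $e_0,\ldots,e_{n-1}$ are now constants and $A$ is increasing in $Y_n$, so $D_n$ is decreasing in $Y_n$. Also, $L_n-\bar L_{n-1}$ is bounded, is increasing in $Y_n$, and has conditional mean zero. Association gives
\[
\Ex\big[D_n(L_n-\bar L_{n-1})\ \big|\ X[\mathcal{A}\setminus B_{mn}]\big]\leq0 .
\]
Taking expectations in (\ref{parts}) shows that $\Ex[I(G_{N,c})/A]\leq1$.

As $N$ and $c$ tend to infinity, $G_{N,c}$ increases to the event that $AE_m(n)\geq1$ for some finite $n$. By monotone convergence,
\[
\Ex\big[I\{AE_m(n)\geq1\mbox{ for some }n\}/A\big]\leq1 .
\]
Finally, let $\epsilon>0$. If $P_m(\infty)\leq A$ and $A>0$, then $(1+\epsilon)AE_m(n)\geq1$ for some finite $n$. Applying the last display to $(1+\epsilon)A$ bounds the left side of (\ref{ville}) by $1+\epsilon$. Let $\epsilon\downarrow0$.

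\medskip
\textbf{Proof of Theorem \ref{fdr}:}
Theorem \ref{main} with constant levels shows that $P_m(\infty)>0$ almost surely for $m\in\cM_0$. So, almost surely, no true null hypothesis is rejected when $r=0$. With $A=\alpha r/M$, the two requirements on $\cR$ give
\[
FDP\leq\sum_{m\in\cM_0}\frac{I\{P_m(\infty)\leq A,\ A>0\}}{r}
=\frac{\alpha}{M}\sum_{m\in\cM_0}\frac{I\{P_m(\infty)\leq A,\ A>0\}}{A}.
\]
Take expectations and apply Theorem \ref{main} to each term.

\medskip
\textbf{Proof of Corollary \ref{bh}:}
For the first claim, let $r=J_M(P_1(N_1),\ldots,P_M(N_M))$. It is increasing in $X$ by Condition \ref{c1}. BH rejects at least $r$ hypotheses, each with $P_m(\infty)\leq P_m(N_m)\leq\alpha r/M$, so Theorem \ref{fdr} applies.

For the second claim, stopping for futility amounts to replacing $E_m(n)$ by
\[
E_m(n)\,I\{E_m(k)\geq b_{mk}\ \mbox{ for } 1\leq k<n\}.
\]
This is a product of nonnegative increasing functions, it depends on the same batches, and it is at most $E_m(n)$. Both conditions are therefore preserved, and we work with the modified processes.

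Let $p^*(t)=(P_m(n_m(t)),\,m\in\cM)$ and $j_t=J_K(p^*(t))$, with $j_0=0$. These are the quantities that would be seen if rejected tests kept running. The count $j_t$ is nondecreasing in $t$ and increasing in $X$.

We claim that, at every round carried out, $J_K(p(t))=j_t$ and the set rejected so far is $\{m:p_m^*(t)\leq\alpha j_t/M\}$. This is clear for $t=1$. Suppose that it holds before round $t$. The vectors $p(t)$ and $p^*(t)$ differ only in coordinates that were rejected earlier, and there both are at most $\alpha j_{t-1}/M$. The counts in (\ref{count}) therefore agree for every $k\geq j_{t-1}$, and $k=j_{t-1}$ is feasible for both vectors. This proves the claim at round $t$.

Let $r=\sup_{t\leq T}j_t$, which is increasing in $X$. If the study ends early at round $t$, then $j_t=K=r$. Otherwise $j_t=r$ at some round carried out, because $j_t$ is a bounded integer. In both cases at least $r$ hypotheses are rejected, and each has $P_m(\infty)\leq\alpha r/M$. Theorem \ref{fdr} applies again.

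\medskip
\textbf{Proof of Corollary \ref{simes}:}
Apply Corollary \ref{bh} to the family $\cM_0$ alone, with every $N_m=\infty$. The FDP is then the indicator of the event in (\ref{simeseq}), which proves the inequality. Outside that event, the Simes test accepts the intersection of the true null hypotheses at all sample sizes, since $P_m(n)\geq P_m(\infty)$. Closed testing with Simes tests then rejects no intersection of true null hypotheses. The Hommel procedure and the bounds of \citet{GoeSol11} are derived from this closed test, and every rejection by the Hochberg procedure is a rejection by the Hommel procedure.

\medskip
\textbf{Proof of Theorem \ref{sup}:}
The FDP takes finitely many values, so the supremum is attained. Let $x\in(q,1]$. Suppose that at some sample sizes BH makes $R$ rejections, of which $V\geq xR>0$ are erroneous. Then $V$ true null hypotheses satisfy
\[
P_m(\infty)\leq\frac{\alpha R}{M}\leq\frac{q}{x}\cdot\frac{V}{M_0}.
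\]
By (\ref{simeseq}) at level $q/x$, this has probability at most $q/x$. The expected supremum is thus at most $\int_0^1\min(1,q/x)\,dx=q\{1+\log(1/q)\}$, which is increasing in $q$.

\medskip
\textbf{Proof of Corollary \ref{models}:}
In Model \ref{normal}, the $n$th batch for every test is $(X_{1n},\ldots,X_{Mn})$. It is associated by the theorem of \citet{Pit82}. The statistic (\ref{mix1}) is increasing because $\lambda\geq0$. Under $H_{m0}$ we have $\Ex\exp(\lambda X_{mn}-\lambda^2/2)\leq1$, so it is a supermartingale.

In Model \ref{bounded}, let $X$ consist of the variables $W_a$ and $-C_b$. The $n$th batch for test $m$ is $(W_{a(m,n)},-C_{b(m,n)})$. These batches are disjoint and all coordinates of $X$ are independent, which gives Condition \ref{c2}(a). Each factor in (\ref{mix2}) is nonnegative and increasing in $X$, and has mean at most one under $H_{m0}$. So $E_m(n)$ is increasing, and is a supermartingale under $H_{m0}$.

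\medskip
\textbf{Proof of Theorem \ref{sharp}:}
We use the following process, which we call a ladder. Let $u_0=1$ and $u_n=\alpha(M+1-n)/M$ for $1\leq n\leq M$. Let $\xi_1,\ldots,\xi_M$ be independent Bernoulli variables with means $u_n/u_{n-1}$. Put $E(n)=\xi_1\cdots\xi_n/u_n$ for $n\leq M$, and keep it constant afterwards. This is a martingale that is increasing in the $\xi_n$. Its final $p$-value $P$ takes values in $\{\alpha/M,2\alpha/M,\ldots,\alpha,1\}$ and satisfies
\begin{equation}\label{ladder}
\Pr(P\leq\alpha k/M)=\alpha k/M,\qquad k=1,\ldots,M.
\end{equation}

(a) Use independent ladders for the true null hypotheses, let $E_m(n)\equiv1$ for the others, and take every $N_m=M$. Let $R$ be the BH rejection count, and let $R_m$ be the count after $P_m$ is replaced by zero. Then $I\{m\in\cR\}/R=I\{P_m\leq\alpha R_m/M\}/R_m$. Since $R_m$ is independent of $P_m$, this has mean $\alpha/M$ by (\ref{ladder}). Sum over $m\in\cM_0$.

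(b) The upper bound is Theorem \ref{sup}. For the lower bound, fix positive integers $b$, $g$ and $h$, and let $M=b(g+h)$. There are $g$ groups of $b$ true null hypotheses. The tests in a group share one ladder, and the $g$ ladders are independent. The other $bh$ null hypotheses are false. The $j$th of them has $E(n)=1$ for $n<M+j$ and $E(n)=M\zeta_j/\alpha$ afterwards. Here $\zeta_j$ is a Bernoulli variable whose mean is $\alpha/M$ under its null hypothesis and is in fact one. Conditions \ref{c1} and \ref{c2} hold.

Let $N(k)$ be the number of true null hypotheses with final $p$-value at most $\alpha k/M$. At time $M+j$, exactly $j$ false null hypotheses have $p$-value $\alpha/M$, and the rest have $p$-value one. The FDP at each time $M+j$ is thus almost surely determined at time $M$. The first time $\tau\in\{M,\ldots,M+bh\}$ at which it is largest is therefore a stopping time.

For $1\leq k\leq bh$, take $j=\max\{k-N(k),0\}$. At time $M+j$, BH makes $R\geq k$ rejections, of which exactly $j$ are correct. Its FDP is $1-j/R\geq1-j/k$. Hence, at time $\tau$,
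\begin{equation}\label{lower}
FDP\geq\min\Big\{1,\ \max_{1\leq k\leq bh}N(k)/k\Big\}.
\end{equation}

By (\ref{ladder}), we may represent $N(k)$ as $b\sum_{i=1}^gI\{U_i\leq\alpha k/M\}$, where the $U_i$ are independent and uniform on $(0,1)$. Let $U_{(1)}\leq\cdots\leq U_{(g)}$ be their order statistics, and put $S_l=(g+h)U_{(l)}$. If $S_l<\alpha h$, then $k_l=\lceil bS_l/\alpha\rceil$ is at most $bh$ and $N(k_l)\geq bl$. Moreover, $bl/k_l\to\alpha l/S_l$ as $b\to\infty$. By (\ref{lower}) and bounded convergence, the supremum of the FDR is at least
\[
\Ex\min\Big\{1,\ \max_{l\leq\ell}\ \frac{\alpha l}{S_l}\,I\{S_l<\alpha h\}\Big\}
\]
for every $\ell\leq g$. As $g\to\infty$ with $h$ and $\ell$ fixed, $(S_1,\ldots,S_\ell)$ converges in distribution to the arrival times $(\Gamma_1,\ldots,\Gamma_\ell)$ of a unit rate Poisson process. The integrand is bounded and almost surely continuous at the limit. Letting $g\to\infty$, and then $h,\ell\to\infty$, gives the lower bound $\Ex\min\{1,\alpha\sup_l l/\Gamma_l\}$.

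The ballot theorem for the Poisson process states that $\Pr(\sup_l l/\Gamma_l\geq y)=\min(1,1/y)$ for $y>0$ \citep{Pyk59}. The lower bound therefore equals $\int_0^1\min(1,\alpha/x)\,dx=\alpha\{1+\log(1/\alpha)\}$.

\medskip
\textbf{Proof of Theorem \ref{needed}:}
(a) Consider two tests that each take one step, with $\lambda=1$ and the same control outcome $C$. Let $C$ equal $0$ or $1/4$ with equal probabilities. Let $W_1$ equal $0$, $1/2$ or $1$ with probabilities $5/6$, $1/12$ and $1/12$, and let $W_2=1/4$. Then $\Ex W_1=\Ex C=1/8$, so $H_{10}$ is true. The $p$-values are $P_m=1/\max(1,1+W_m-C)$, and
\begin{gather*}
\{P_2=1\}=\{C=1/4\},\qquad\{P_1\leq4/7\}=\{W_1=1\},\\
\{P_1\leq2/3\}=\{W_1=1\}\cup\{W_1=1/2,\ C=0\}.
\end{gather*}
It follows that
\[
\Pr(P_2=1\mid P_1\leq4/7)=1/2>1/3=\Pr(P_2=1\mid P_1\leq2/3).
\]
The event $\{P_2=1\}$ is increasing in the $p$-values. So the weaker requirement fails, and hence PRDS fails.

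(b) We modify the extremal example of \citet{Hom83} by making its disjoint events independent. For each nonempty $S\subseteq\cM$, let $\xi_S$ be an independent Bernoulli variable with mean $\alpha/\{|S|\binom{M}{|S|}\}$. Define
\[
P_m=\min\{\alpha|S|/M:\ m\in S,\ \xi_S=1\},
\]
with $P_m=1$ if there is no such $S$. This is decreasing in the $\xi_S$. It is a valid $p$-value, because for $k=1,\ldots,M$,
\[
\Pr(P_m\leq\alpha k/M)\leq\sum_{j=1}^k\binom{M-1}{j-1}\frac{\alpha}{j\binom{M}{j}}=\frac{\alpha k}{M}.
\]
If $\xi_S=1$, then $|S|$ of the $p$-values are at most $\alpha|S|/M$, and BH makes a rejection. The means of the $\xi_S$ sum to $\alpha H_M$, so the probability that all of them vanish is at most $\exp(-\alpha H_M)$.

(c) Let $M=3$ and $u=\alpha/3$, and take three independent ladders. The first is observed at steps 1 to 3 and the other two at steps 4 to 6. Tests 1 and 2 use ladders 1 and 2. Test 3 uses ladder 2 if $P_1=3u$, and ladder 3 otherwise. Each test is a martingale that is increasing in the newest batch, and Condition \ref{c2} holds.

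If test 3 always used ladder 3, the FDR at step 6 would be $\alpha$, by the proof of Theorem \ref{sharp}(a). The two designs differ only on $\{P_1=3u\}$, which has probability $u$. On this event, BH makes a rejection exactly when $\min(P_2,P_3)=u$ or $\max(P_2,P_3)\leq3u$. This has probability $2u+3u^2$ if $P_2$ and $P_3$ are independent, and probability $3u$ if they are equal. The FDR is therefore $\alpha+u(u-3u^2)=\alpha+\alpha^2(1-\alpha)/9$.

\end{document}
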